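\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title{Ideals of Symmetric Functions Invariant under Operators\\
of Calogero--Moser--Sutherland Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ideals of the ring of symmetric functions that are preserved by
the Calogero--Moser--Sutherland (CMS) operator of Hermite type, for all complex
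values of its parameters $\alpha\neq0$ and $p_0$. For indeterminate $\alpha$,
Desrosiers and Halln\"as showed that there is at most one non-trivial such
ideal. For negative rational $\alpha$ we find instead a finite distributive
lattice, which we describe explicitly. In general it contains ideals that cannot
be built from the kernels defining the deformed CMS operators. We also treat the
Laguerre case, apart from one doubly resonant family of parameters, and prove a
conjectured limit from Laguerre to Hermite symmetric functions.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hermite and Laguerre symmetric functions of Desrosiers and Halln\"as
\cite{DH} are eigenfunctions of the operators
\[
 \cL^H=D^0-2E^1,\qquad \cL^L=D^1+(a+1)E^0-E^1
\]
on the ring $\Lambda$ of symmetric functions. These depend on the Jack parameter
$\alpha$ and on a parameter $p_0$ that replaces the number of variables. Each
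invariant ideal gives a restriction of the operators to a quotient of $\Lambda$.
It is proved in \cite[Section 4.4]{DH} that, for indeterminate $\alpha$, a
non-trivial ideal invariant under all the Hermite eigenoperators exists only if
$p_0=n-\alpha m$ with $n,m\in\N_0$, and is then unique.

That proof uses a basis of eigenfunctions separated by their eigenvalues. For
negative rational $\alpha$, the Jack functions acquire poles and their
eigenoperators cease to be diagonalisable. Our purpose is to solve the problem
for all parameter values, including these.

\subsection{Description of main results}

Call $w\in\C$ \emph{resonant} if $w=n-\alpha m$ for some $n,m\in\N_0$. Call an
ideal of $\Lambda$ \emph{invariant} if it is preserved by the single operator
$\cL^H$.

\medskip
1.~An invariant ideal is automatically preserved by all the higher Hermite
eigenoperators (Proposition~\ref{content}). For every $\alpha\neq0$, a
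non-trivial invariant ideal exists if and only if $p_0$ is resonant. If
$\alpha\notin\Q_{<0}$, there is exactly one for each solution of
$p_0=n-\alpha m$. See Theorem~\ref{generic}.

\medskip
2.~Our main result, Theorem~\ref{main}, covers the remaining values. Let
$\alpha=-u/v$ with $u,v\in\N$ coprime, and suppose that $p_0=n-\alpha m$ has
$s+1\geq 1$ solutions. Put
\begin{equation}\label{poset}
 \cP=\{(i,j,k)\in\N_0^3:\ i+j+2k\leq s,\quad i=0\text{ if }u=1,\quad
 j=0\text{ if }v=1\},
\end{equation}
and order $\cP$ by comparing the vectors $(k,\,i+k,\,j+k,\,i+j+k)$
componentwise. Then \emph{the non-zero invariant ideals are in
inclusion-reversing bijection with the lower sets of $\cP$}. The indices $i,j$
describe the zero set of the ideal. The index $k$ measures an infinitesimal
exchange of mass between clusters of particles.

\medskip
3.~In the Laguerre case there is a second parameter $p_0'=p_0-1+\alpha(a+1)$.
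Theorem~\ref{laguerre} gives the classification unless $\alpha\in\Q_{<0}$ and
both $p_0$ and $p_0'$ are resonant. In particular, it covers every
$\alpha\neq 0$ when $a$ is generic. We do not settle the excluded case, in which
further ideals appear (Remark~\ref{open}).

\medskip
4.~Proposition~\ref{limit} proves the limit transition conjectured in
\cite[Section 5.4]{DH}.

\subsection{Notes}

The Jacobi analogue of the theorem in \cite{DH} is due to Sergeev and Veselov
\cite{SV09}. For negative rational $\alpha$, the closest earlier results concern
a finite number $n$ of variables. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}
constructed ideals spanned by Jack polynomials. Enomoto \cite{En} and Etingof
and Stoica \cite[Section 5.2]{ES} determined the composition series of the
polynomial representation of the double affine Hecke algebra and of the rational
Cherednik algebra of type $A$, respectively. The resulting chain of ideals
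corresponds to the part $j=k=0$ of $\cP$. In complex rank, Entova Aizenbud
\cite{EA} studied Verma objects and described them at generic points of lines of
reducibility. The parameters in item~2 with $s\geq1$ lie where several such
lines meet. We know of no earlier classification at these points.

Several of our tools adapt known ones. The localisation in
Section~\ref{locsec} is a version of the restriction functors of Bezrukavnikov
and Etingof \cite{BE}, which also underlie \cite{ES}. Linear recurrences were
extracted from ideals stable under vector fields by Petukhov and Sierra
\cite{PS}. Appendix~\ref{appA} follows the approach of Etingof, Kalinov and
Rains \cite{EKR} to deformed double current algebras. Appendix~\ref{appB} adapts
the trace method of Berest, Etingof and Ginzburg \cite{BEG}. For integer $p_0$,
the Poisson traces used there are known; see \cite{ESch}.

\subsection{Notation and conventions}

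We work over $\C$, with $\alpha\in\C^\times$, $\kappa=1/\alpha$ and $p_0\in\C$.
Thus $\Lambda=\C[p_1,p_2,\ldots]=\bigoplus_d\Lambda^d$ with $\deg p_r=r$. We
write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The \emph{content} of a box
$\square=(i,j)\in\N^2$ is $c(\square)=\alpha(j-1)-(i-1)$, and $c(\lambda)$ is
the multiset of contents of a partition $\lambda$. A box is
\emph{$w$-resonant} if $w+c(\square)=0$. Thus $(n+1,m+1)$ is $w$-resonant
precisely when $w=n-\alpha m$.

\section{CMS operators on the symmetric functions}

\subsection{The operators}

For $f=\sum f_kx^k\in\C[x]$, put $p(f)=\sum_{k\geq0}f_kp_k$. For $g\in\C[x]$,
let $E_g$ be the derivation of $\Lambda$ with $E_gp(f)=p(gf')$, and put
$E^\ell=E_{x^\ell}$. The operator $D=D^0$ of \cite{DH} is determined by $D1=0$
and
\begin{gather}
 Dp(f)=(1-\kappa)p(f'')+\kappa\,(p\otimes p)
 \Big(\frac{f'(x)-f'(y)}{x-y}\Big),\label{Ddef}\\
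 [D,p(f)]=2E_{f'}+Dp(f).\label{Dcomm}
\end{gather}
The operators $D^1$, $D^2$ of \cite{DH} satisfy $[E^0,D^2]=2D^1$,
$[E^0,D^1]=D^0$ and $[E^0,D^0]=0$.

Let $\A$ be the algebra generated by $D$ and the multiplication operators. We
keep this notation when $\kappa$ and $p_0$ are indeterminates, or when $p_0$
lies in a larger ring of scalars. By \eqref{Dcomm}, an invariant ideal is stable
under all $E_g$, and hence under $E^1$ and $D$. So the invariant ideals are
exactly the $\A$-submodules of $\Lambda$, and they are graded.

Each $\phi\in\C[x]$ defines a ring endomorphism $\phi^*$ of $\Lambda$ by
$\phi^*p(f)=p(f\circ\phi)$.

\begin{Lemma}\label{subst}
Every invariant ideal is stable under every $\phi^*$.
\end{Lemma}

\begin{proof}
Put $g=\phi-x$ and $U_\varepsilon=(x+\varepsilon g)^*$. Define
$g_\varepsilon\in\C[x][[\varepsilon]]$ by $g_\varepsilon(x+\varepsilon g)=g$.
Checking on the generators $p(f)$ gives
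$dU_\varepsilon/d\varepsilon=U_\varepsilon E_{g_\varepsilon}$. Hence all Taylor
coefficients of $U_\varepsilon$ lie in $\A$. Since $U_\varepsilon F$ is a
polynomial in $\varepsilon$ for each $F\in\Lambda$, we may set $\varepsilon=1$.
\end{proof}

We identify the points of $\operatorname{Spec}\Lambda$ with the linear
functionals $\mu$ on $\C[x]$ such that $\mu(1)=p_0$. By the lemma, the zero set
$V(I)$ of an invariant ideal is stable under push-forward by polynomial maps.
Two points will be used repeatedly: $\theta$, given by $p_1=1$ and $p_r=0$ for
$r\geq2$, and $\epsilon_w$, given by $p_r=w$ for all $r\geq1$. Note that
$\phi^*=\epsilon_{p_0}$ for the constant polynomial $\phi=1$.

\subsection{Jack's symmetric functions}

We recall some facts from \cite{St}, \cite[Section VI.10]{Mac} and
\cite[Appendix B]{DH}. The integral form $J_\lambda$ has coefficients polynomial
in $\alpha$, and
\begin{equation}\label{spec}
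 \theta(J_\lambda)=1,\qquad
 \epsilon_w(J_\lambda)=\prod_{\square\in\lambda}(w+c(\square)).
\end{equation}
For $\alpha\notin\Q_{<0}$ the $J_\lambda$ form a basis. In that case
$p_rJ_\lambda$ involves only partitions containing $\lambda$, and
$p_1J_\lambda$ involves every $J_{\lambda+\square}$. Moreover, with
$\partial=\partial/\partial p_1$ and sums over removable boxes,
\begin{equation}\label{lower}
\begin{gathered}
 \partial J_\lambda=\sum\gamma_{\lambda,\square}J_{\lambda-\square},\qquad
 E^0J_\lambda=\sum\gamma_{\lambda,\square}(p_0+c(\square))J_{\lambda-\square},\\
 \alpha\big(D^1+(a+1)E^0\big)J_\lambda
 =\sum\gamma_{\lambda,\square}(p_0+c(\square))(p_0'+c(\square))
 J_{\lambda-\square},
\end{gathered}
\end{equation}
where all $\gamma_{\lambda,\square}\neq0$. We shall often use that an identity
which is polynomial in $\alpha^{\pm1}$ and holds generically holds for all
$\alpha\neq0$.

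The next statement is proved in Appendix~\ref{appA}.

\begin{Proposition}\label{content}
Let $\kappa$, $p_0$ be indeterminates. For each $m\in\N_0$, the
$\C[\kappa^{\pm1},p_0]$-algebra $\A$ contains the operator $Z_m$ defined by
$Z_mJ_\lambda=\big(\sum_{\square\in\lambda}c(\square)^m\big)J_\lambda$.
\end{Proposition}

The polynomials in the $Z_m$ are the eigenoperators $\cL_f$ of \cite{DH}, and we
call them \emph{content operators}. They commute, do not depend on $p_0$, and
can be specialised to any $\alpha\neq0$. By continuity of characteristic
polynomials, their joint spectrum on $\Lambda^d$ always consists of the
$c(\lambda)$ with $|\lambda|=d$, counted with multiplicity. We have
$D^2=2\kappa Z_1+2\kappa(p_0-1)E^1$. The Hermite eigenoperators are sums of
iterated commutators of the $\cL_f$ with $D$, so they lie in $\A$.

Let $K_{n,m}$ be the kernel of the homomorphism
$p_r\mapsto\sum_{i=1}^nx_i^r-\alpha\sum_{j=1}^my_j^r$. If $p_0=n-\alpha m$, this
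homomorphism intertwines $D$ with a deformed CMS operator
\cite[Section 6.2]{DH}, so $K_{n,m}$ is invariant. It contains $J_\lambda$
whenever $(n+1,m+1)\in\lambda$ \cite[Theorem 2]{SV05}. Both facts hold for all
$\alpha\neq0$ by specialisation.

\begin{Lemma}\label{divide}
Let $\kappa$, $p_0$ be indeterminates and $X\in\A$. The constant term of
$XJ_\lambda$ is divisible by $\prod_{\square\in\lambda}(p_0+c(\square))$ in
$\C[\kappa^{\pm1},p_0]$.
\end{Lemma}

\begin{proof}
At each of the distinct values $p_0=-c(\square)$, the function $J_\lambda$ lies
in a proper invariant ideal $K_{n,m}$. So the constant term vanishes there.
\end{proof}

\section{Invariant ideals: first results}

\subsection{A distinguished element}

A non-zero invariant ideal need not be spanned by Jack functions. It does,
however, contain an element whose specialisations look like \eqref{spec}.

\begin{Proposition}\label{key}
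For any $\alpha\neq0$, a non-zero invariant ideal $I$ contains an element
$F\in\Lambda^d$ such that, for some partition $\lambda$ of $d$ and all $w$,
\[
 \theta(F)=1,\qquad \epsilon_w(F)=\prod_{\square\in\lambda}(w+c(\square)).
\]
\end{Proposition}

\begin{proof}
By the \emph{length} of an element of $\Lambda$ we mean its total degree as a
polynomial in the $p_r$. Let $\operatorname{in}(I)$ be the ideal spanned by the
components of maximal length of the elements of $I$. It is stable under the
derivations $E^\ell$, $\ell\geq1$. It is also stable under the length-raising
part $C$ of $D$. By \eqref{Ddef}, $C$ is the derivation given by
\[
 C\,G=-\kappa\,\frac{d}{dz}G^2,\qquad G=\sum_{k\geq1}p_kz^{-k-1}.
\]
Let $P$ be a minimal prime over $\operatorname{in}(I)$. As the characteristic is
zero, $P$ is stable under the same derivations. Take a non-zero $H\in P$ of
minimal length, so that some $\partial H/\partial p_r\notin P$. The relations
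\[
 E^\ell H=\sum_r r\,\frac{\partial H}{\partial p_r}\,p_{r+\ell-1}\in P,
 \qquad \ell\geq1,
\]
form a non-trivial linear recurrence. Hence $G$ is a rational function of $z$
over the fraction field of $\Lambda/P$. If it is non-zero, it has a pole of some
order $e\geq1$ in an algebraic closure. At that pole, $CG$ has order at most
$e+1$, because $C$ acts only on coefficients, while $(G^2)'$ has order $2e+1$.
Therefore $G=0$ modulo $P$, and in particular $p_1\in P$.

It follows that $p_1^d\in\operatorname{in}(I)$ for some $d$. Thus $\theta$ does
not vanish on $I^d=I\cap\Lambda^d$. Consider the quotient of $I^d$ by the
subspace of those $H$ with $\theta(ZH)=0$ for all content operators $Z$. Let $F$
represent a joint eigenvector in this non-zero quotient, with eigenvalue
$c(\lambda)$. Then $\theta(ZF)=Z(\lambda)\theta(F)$ for all $Z$, where
$Z(\lambda)$ is the eigenvalue of $Z$ on $J_\lambda$. So $\theta(F)\neq0$, and
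we may normalise it to $1$. Finally, \eqref{spec} and specialisation give
$\epsilon_w=\theta\circ Z$ on $\Lambda^d$, for the content operator $Z$ with
eigenvalues $\prod(w+c(\square))$.
\end{proof}

\subsection{The case in which Jack's symmetric functions form a basis}

For $\alpha\notin\Q_{<0}$, let $I_{n,m}$ be the span of the $J_\lambda$ with
$(n+1,m+1)\in\lambda$.

\begin{Theorem}\label{generic}
For every $\alpha\neq0$, there is an invariant ideal other than $0$ and
$\Lambda$ if and only if $p_0$ is resonant. If $\alpha\notin\Q_{<0}$, these
ideals are exactly the $I_{n,m}$ with $p_0=n-\alpha m$.
\end{Theorem}

\begin{proof}
If $p_0$ is resonant, we can take $K_{n,m}$. If it is not, a non-zero invariant
ideal contains the non-zero constant $\epsilon_{p_0}(F)$, by Lemma~\ref{subst}
and Proposition~\ref{key}.

Let $\alpha\notin\Q_{<0}$. The multiset $c(\lambda)$ determines the multiset of
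the numbers $\alpha\lambda_i-i$, and this determines $\lambda$. So an invariant
ideal is spanned by Jack functions, and their labels form an upper set under
inclusion. By \eqref{lower}, every removable box of a minimal label is
$p_0$-resonant. The $p_0$-resonant boxes form a chain in $\N^2$, whereas the
removable boxes of a partition form an antichain. Hence a non-empty minimal
label is a rectangle with a resonant corner. These rectangles are nested, so
there is only one minimal label. Conversely, if $p_0=n-\alpha m$, then $I_{n,m}$
is an ideal stable under $E^0$ and $D^2$, and therefore under $D$.
\end{proof}

For positive rational $\alpha$ and resonant $p_0$, these ideals form an infinite
chain.

\section{Invariant ideals for negative rational $\alpha$}

Throughout this section $\alpha=-u/v$ with $u,v\in\N$ coprime, and $p_0$ is
resonant. All non-zero resonant numbers are now positive.

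\subsection{Zero sets}

A \emph{configuration} is a functional $\mu=\sum_{b=1}^qw_b\delta_{x_b}$ with
distinct \emph{atoms} $x_b\in\C$ and \emph{weights} $w_b>0$ that sum to $p_0$.

\begin{Lemma}\label{zeros}
Let $I\neq0,\Lambda$ be invariant. There is a monic $Q\in\Lambda[x]$ with
$p(Qg)\in I$ for all $g\in\C[x]$, where $p$ is extended $\Lambda$-linearly. In
particular, $\Lambda/I$ is finitely generated. The points of $V(I)$ are
configurations with resonant weights, and only finitely many tuples of weights
occur.
\end{Lemma}

\begin{proof}
Take $F$ and $\lambda$ from Proposition~\ref{key}. The coefficient of $p_d$ in
$F$ is the coefficient of $w$ in $\epsilon_w(F)$. It equals
$\prod_{\square\neq(1,1)}c(\square)$, which is non-zero since $\alpha<0$. So we
can take for $Q$ a constant multiple of
$\sum_r r(\partial F/\partial p_r)x^{r-1}$, because then $p(Qg)$ is a multiple
of $E_gF$.

A point $\mu\in V(I)$ therefore kills a non-zero ideal of $\C[x]$. Thus it is a
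combination of derivatives of delta functions at fewer than $d$ points. Suppose
that its order at $x_0$ is $e\geq1$. Choose $\phi$ vanishing to order exactly
$e$ at $x_0$ and to high order at the other points, normalised by $\mu(\phi)=1$.
The push-forward of $\mu$ by $\phi$ is then $\theta$, which contradicts
$\theta(F)=1$. Hence $\mu=\sum w_b\delta_{x_b}$ with $w_b\neq0$. Sending $x_b$
to $1$ and the other atoms to $0$, we get $\epsilon_{w_b}(F)=0$. So
$w_b=-c(\square)$ for some $\square\in\lambda$.
\end{proof}

For fixed positive weights, the map $(x_b)\mapsto\sum w_b\delta_{x_b}$, with
coincidences allowed, is homogeneous, and only the origin is sent to
$p_0\delta_0$. It is therefore finite, and its image is closed. In particular,
$V(K_{n,m})$ is such an image.

\subsection{Localisation at a configuration}\label{locsec}

Fix a configuration $\mu$, and put
\[
 S=S_\mu=\C[[t_1,\ldots,t_q]]/(t_1+\cdots+t_q),\qquad
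 \Lambda_\mu=S\otimes\Lambda^{\otimes q}.
\]
A superscript $(b)$ refers to the $b$th tensor factor, in which we set
$p_0^{(b)}=w_b+t_b$. The ring $\Lambda_\mu$ is multigraded by the degrees in the
$q$ factors. Let $\widehat\Lambda_\mu$ be its completion with respect to total
degree, where for this purpose $\deg t_b=1$. Define a homomorphism
\[
 \iota\colon\Lambda\to\Lambda_\mu,\qquad
 \iota\,p(f)=\sum_bp^{(b)}\big(f(x_b+x)\big).
\]
For an invariant ideal $I$, let $\widehat I$ be the closure of $\iota(I)$ in
$\widehat\Lambda_\mu$. Put $I_\mu=\widehat I\cap\Lambda_\mu$ and
$S_\mu(I)=\widehat I\cap S$.

\begin{Lemma}\label{loc}
Let $I\neq0$ be invariant.
\begin{enumerate}\itemsep=0pt
\item $I_\mu$ is a multigraded ideal, dense in $\widehat I$ and stable under
each $\A^{(b)}$. Conversely, the preimage under $\iota$ of an ideal stable under
each $\A^{(b)}$ is invariant.
\item $S_\mu(I)$ is generated by the values of the elements of $I$ at
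$\mu_t=\sum(w_b+t_b)\delta_{x_b}$. It does not depend on the positions of the
atoms.
\item $t_b^e\in I_\mu$, where $e$ is the number of $w_b$-resonant boxes, and
$\Lambda_\mu/I_\mu$ is a finitely generated $\C$-algebra.
\item $\iota$ identifies the completion of $\Lambda/I$ at $\mu$ with
$\widehat\Lambda_\mu/\widehat I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Hermite interpolation, each $p_k^{(b)}$, $k\geq0$, is a limit of elements
$\iota\,p(f)$. So $\iota$ has dense image and $\widehat I$ is an ideal. From
\eqref{Ddef} and \eqref{Dcomm} we obtain
\[
 \iota E_g=\Big(\sum_bE^{(b)}_{g(x_b+x)}\Big)\iota,\qquad
 \iota D=\Big(\sum_bD^{(b)}+2\kappa\sum_{b\neq b'}\sum_{k\geq0}
 p_k^{(b')}E^{(b)}_{(x_b-x_{b'}+x)^{-k-1}}\Big)\iota,
\]
and all these operators are continuous. Interpolating in the first formula shows
that $\widehat I$ is stable under $E_g^{(b)}$ for every $b$ and every
$g\in\C[[x]]$. Taking $g=x$, we see that it contains the multihomogeneous
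components of its elements. By the second formula it is stable under
$\sum_bD^{(b)}$, and hence under each $D^{(b)}$. The same formulae give the
converse.

(2) The first claim follows by projecting to multidegree zero. The second then
follows from Lemma~\ref{subst}.

(3) Let $F$ be as in Proposition~\ref{key}. Then $F^{(b)}\in I_\mu$, since it is
a multihomogeneous component of $\iota F$. Lemma~\ref{subst}, applied with
$\phi=1$ in the $b$th factor, gives
$\prod_{\square\in\lambda}(w_b+t_b+c(\square))\in I_\mu$. Hence
$t_b^e\in I_\mu$. Finite generation follows as in Lemma~\ref{zeros}.

(4) Let $\mathfrak m$ be the maximal ideal of $\mu$. The natural map from the
completion to $\widehat\Lambda_\mu/\widehat I$ is onto, by density. For
injectivity it suffices to show that each map
$\Lambda\to R=\Lambda/(I+\mathfrak m^n)$ factors continuously through $\iota$.
We may assume $R\neq0$.

Let $Q_\mu\in\C[x]$ be the value of $Q$ at $\mu$. Then $(Q_\mu-Q)^n=0$ in
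$R[x]$, so $p\colon\C[x]\to R$ kills the ideal $(Q_\mu^n)$. Thus $p$ is an
$R$-valued distribution with finite support. Suppose that its support contains a
point $x_0$ which is not an atom of $\mu$, and let $e$ be its order there.
Choose $g$ vanishing at the atoms, with $g(x_0)=1$. Then $E_g$ preserves
$\mathfrak m$, so it acts linearly on $R$. In the identity $E_g(p(f))=p(gf')$,
the left side has order at most $e$ at $x_0$ as a functional of $f$, while the
right side has order $e+1$. This is impossible.

Consequently $p(f)=\sum_b\pi_b(f(x_b+x))$ for distributions $\pi_b$ supported at
$0$, with $\pi_b\equiv w_b\delta_0$ modulo $\mathfrak m$. The required
factorisation is $p^{(b)}\mapsto\pi_b$, $t_b\mapsto\pi_b(1)-w_b$.
\end{proof}

By (2), we have $S_\mu(I+I')=S_\mu(I)+S_\mu(I')$. By (4), applied to
$I\cap I'$, and exactness of completion over Noetherian rings, we also have
$S_\mu(I\cap I')=S_\mu(I)\cap S_\mu(I')$.

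\subsection{A complete invariant}

Suppose that $p_0$ is invertible. Since $[E^0,p_1]=p_0$, the operators $p_1$ and
$E^0$ generate a Weyl algebra. Let $\bar\A$ be its centraliser in
$\A[p_0^{-1}]$. It contains $h=E^1-p_0^{-1}p_1E^0$. The following is proved in
Appendix~\ref{appB}.

\begin{Proposition}\label{findim}
Let $w>0$ be resonant. Let $M\neq0$ be a finite-dimensional $\bar\A$-module with
$p_0=w$, on which the eigenvalues of $h$ lie in $\N_0$. Then
$w\in\{1,u/v,u\}$, and $0$ is an eigenvalue of $h$.
\end{Proposition}

Call a configuration \emph{basic} if all its weights lie in $\{1,u/v,u\}$.

\begin{Proposition}\label{detect}
Let $0\neq I\subsetneq I'$ be invariant. Then $S_\mu(I)\neq S_\mu(I')$ for some
basic $\mu$.
\end{Proposition}

\begin{proof}
Choose $\mu$ in the support of $I'/I$ with the largest possible number $q$ of
atoms. By Lemma~\ref{zeros}, this support has dimension at most $q$. By
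Lemma~\ref{loc}, $U=I'_\mu/I_\mu$ is then a non-zero finitely generated graded
$\Lambda_\mu/I_\mu$-module of dimension at most $q$.

The $q$ commuting Weyl algebras act on $U$, and the $E^{0,(b)}$ act locally
nilpotently. Hence $U=\C[p_1^{(1)},\ldots,p_1^{(q)}]\otimes M$, where $M$ is the
joint kernel of the $E^{0,(b)}$. The $p_1^{(b)}$ thus form a regular sequence on
$U$ with quotient $M$, so $M$ is finite-dimensional.

The $t_b$ are nilpotent on $M$, so their joint kernel $M'$ is non-zero. On $M'$
the algebras $\bar\A^{(b)}$ act with $p_0=w_b$ and commute with each other, and
$h^{(b)}$ is the degree in the $b$th factor. Apply Proposition~\ref{findim} to
the first factor, then to the second factor acting on $\ker h^{(1)}$, and so on.
We find that $\mu$ is basic and that $U$ is non-zero in multidegree zero. That
component is $S_\mu(I')/S_\mu(I)$.
\end{proof}

Write $vp_0=vn_0+um_0+uvs$ with $0\leq n_0<u$ and $0\leq m_0<v$. The solutions
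of $p_0=n-\alpha m$ are $(n_0+ui,\,m_0+v(s-i))$ for $0\leq i\leq s$, so $s$ has
the same meaning as in \eqref{poset}.

Atoms of weight $u$ will be called \emph{clusters}. A basic configuration
consists of $\tau=s-i-j$ clusters, $n_0+ui$ further atoms of weight $1$, and
$m_0+vj$ further atoms of weight $u/v$, for some $i,j\in\N_0$. Here $i=0$ if
$u=1$, and $j=0$ if $v=1$. We call $(i,j)$ its \emph{type}, and we number the
clusters first.

There are two $w$-resonant boxes for $w=u$, and one for each other basic weight.
By Lemma~\ref{loc}, $S_\mu(I)$ is therefore the preimage of an ideal in
\[
 R_\tau=\C[t_1,\ldots,t_\tau]/(t_1^2,\ldots,t_\tau^2,\,t_1+\cdots+t_\tau),
\]
and this ideal is stable under permutations of the $t_b$. It is classical that
the degree $k$ part of $R_\tau$ is the irreducible representation $(\tau-k,k)$
of the symmetric group if $2k\leq\tau$, and is zero otherwise. These
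representations are pairwise non-isomorphic. So the stable ideals are the powers
of the maximal ideal, and they form a chain. All the $S_\mu(I)$ with $\mu$ basic
are thus encoded in the set
\[
 \Phi(I)=\{(i,j,k)\in\cP:\ t_1\cdots t_k\notin S_\mu(I)
 \text{ for $\mu$ of type }(i,j)\}.
\]
In particular, $(i,j,0)\in\Phi(I)$ means that $V(I)$ contains the configurations
of type $(i,j)$. We have
\begin{equation}\label{lattice}
 \Phi(I+I')=\Phi(I)\cap\Phi(I'),\qquad \Phi(I\cap I')=\Phi(I)\cup\Phi(I').
\end{equation}
Applying Proposition~\ref{detect} to $I\subset I+I'$, we conclude that
\begin{equation}\label{mono}
 \Phi(I)\subset\Phi(I')\quad\Longleftrightarrow\quad I\supset I'
\end{equation}
for all non-zero invariant ideals $I$ and $I'$.

\subsection{The classification}

It remains to find the image of $\Phi$.

\begin{Lemma}\label{moves}
For every non-zero invariant ideal $I$, the set $\Phi(I)$ is a lower set of
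$\cP$.
\end{Lemma}

\begin{proof}
Let $(i,j,k)\in\Phi(I)$, and let $\mu$ have type $(i,j)$. We show that $\Phi(I)$
contains each of the following triples that lies in $\cP$:
\[
 \text{(a) }(i,j,k-1);\qquad \text{(b) }(i-1,j,k),\ (i,j-1,k);\qquad
 \text{(c) }(i+1,j,k-1),\ (i,j+1,k-1).
\]

Case (a) is clear. For (b), let $\mu'$ arise by merging $u$ atoms of weight $1$,
or $v$ atoms of weight $u/v$, into a new cluster. Send the variable of the new
cluster to the sum of the variables of the merged atoms. By Lemma~\ref{subst},
this maps $S_{\mu'}(I)$ into $S_\mu(I)$, which proves (b).

Consider the first triple in (c), so that $u\geq2$. Put $\sigma=t_2\cdots t_k$,
and let $\mu'$ arise from $\mu$ by splitting the first cluster into $u$ atoms of
weight $1$. We must show that $\sigma\notin S_{\mu'}(I)$.

Choose a linear functional $\beta$ on $S$ that kills $S_\mu(I)$ but not
$t_1\sigma$, and set $\beta_1(\zeta)=\beta(t_1\zeta)$. Then $\beta_1$ kills
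$t_1S$, because $t_1^2\in S_\mu(I)$. Put $I^1=I_\mu\cap(S\otimes\Lambda^{(1)})$.
It follows that $\mathfrak c=(\beta_1\otimes\mathrm{id})(I^1)$ is an invariant
ideal of $\Lambda$ for the parameter value $p_0=u$.

We claim that $J=J_{(v+1)}\notin\mathfrak c$. Every other partition of $v+1$ has
a box of content $-1$. The partition $(v+1)$ has none, because $u\geq2$. So
$\C J$ is a full generalised eigenspace of the content operators. If
$J\in\mathfrak c$, projection onto this space gives $\zeta\otimes J\in I^1$ for
some $\zeta$ with $\beta_1(\zeta)\neq0$. Lemma~\ref{subst} with $\phi=1$ then
gives $\zeta\,\epsilon_{u+t_1}(J)\in S_\mu(I)$. By \eqref{spec},
$\epsilon_{u+t_1}(J)$ is $t_1$ times a unit. Hence $\beta_1(\zeta)=0$, a
contradiction.

Next, $\mathfrak c$ vanishes at every configuration $\nu$ of $u$ atoms of weight
$1$. Indeed, for $p_0=u$ we have $s=1$. If $\mathfrak c$ did not vanish at
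$\nu$, then $\mathfrak c\neq0$ and $(1,0,0)\notin\Phi(\mathfrak c)$. This gives
$\Phi(\mathfrak c)\subset\Phi(K_{0,v})$, and \eqref{mono} would imply
$J\in K_{0,v}\subset\mathfrak c$.

Thus $\beta_1$ kills the ideal of $S$ obtained by evaluating $I^1$ at $\nu$.
Choose $\nu$ so that its translate by $x_1$ consists of the new atoms of $\mu'$.
Let $\psi\colon S_{\mu'}\to S/t_1S$ kill the variables of these atoms. For
$H\in I$, the element $\psi(H(\mu'_t))$ is the value at $\nu$ of the projection
of $\iota H$ to $I^1$. So $\beta_1\circ\psi$ kills $S_{\mu'}(I)$. It does not
kill $\sigma$, as required.

The second triple in (c) is treated in the same way. One uses $v$ atoms of
weight $u/v$, the function $J_{(1^{u+1})}$ and the ideal $K_{u,0}$. Here
$v\geq2$, so $(1^{u+1})$ is the only partition of $u+1$ with no box of content
$\alpha$.

Finally, let $(i',j',k')<(i,j,k)$. We find a move (a)--(c) whose result is still
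at least $(i',j',k')$, and the lemma follows by induction. If $k'=k$, use (b).
Let $k'<k$. Then $i'+j'+k'\leq i+j+k$ forces $j'+k'<j+k$ or $i'+k'<i+k$. If
$u,v\geq2$, use the first or the second move in (c), respectively. If $u=1<v$,
the second inequality holds, and we use the second move. The case $v=1<u$ is
symmetric. If $u=v=1$, use (a).
\end{proof}

\begin{Lemma}\label{exist}
For each $\pi\in\cP$ there is a non-zero invariant ideal $I_\pi$ with
$\Phi(I_\pi)=\{\pi'\in\cP:\pi'\leq\pi\}$.
\end{Lemma}

\begin{proof}
We first build a model for one cluster. Take the scalars $\C[t]/(t^2)$, with
$p_0=u+t$. Let $B$ be the quotient of $\C[t]/(t^2)\otimes\Lambda$ by the
$\A$-submodule generated by $J_{(v+1,1^u)}$. This partition contains both
$u$-resonant boxes. By Lemma~\ref{divide}, the degree zero part of $B$ is
therefore all of $\C[t]/(t^2)$.

For $p_0=u$, the radical ideal $K=K_{u,0}\cap K_{0,v}$ has $\Phi(K)=\cP$. By
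\eqref{mono}, it is contained in every non-zero invariant ideal. So $B/tB$ is a
quotient of $\Lambda/K$. Let $\mathfrak b\subset B$ be the invariant ideal
generated by $t$, $K_{u,0}$ and $K_{0,v}$. At a zero of $\mathfrak b$ all
weights lie in $\mathbb Z\cap(u/v)\mathbb Z=u\mathbb Z$, so such a zero consists
of a single cluster.

Now let $\pi=(i,j,k)$, and let $\mu$ have type $(i,j)$. Form the tensor product
of one copy of $B$ for each cluster and of $\Lambda/K_{1,0}$ or
$\Lambda/K_{0,1}$ for each other atom, according to its weight. Let $B_\pi$ be
its quotient by $t_1+\cdots+t_\tau$ and by all products
$\mathfrak b^{(b_0)}\cdots\mathfrak b^{(b_k)}$ over $k+1$ distinct clusters.
This is a finitely generated quotient of $\Lambda_\mu$ by an ideal stable under
each $\A^{(b)}$. Hence the kernel $I_\pi$ of $\Lambda\to B_\pi$ is non-zero and
invariant. The degree zero part of $B_\pi$ is $R_\tau$ truncated above degree
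$k$. So $\pi\in\Phi(I_\pi)$, and by Lemma~\ref{moves} the same holds for all
$\pi'\leq\pi$.

Conversely, let $\pi'=(i',j',k')\in\Phi(I_\pi)$, and let $\mu'$ have type
$(i',j')$. In the tensor product above, replace each $B$ by $\Lambda/K$, and let
$\mathfrak K$ be the kernel of the map from $\Lambda$ to the resulting reduced
algebra. It is a non-zero radical invariant ideal. Its image in $B_\pi$ lies in
$(t_1,\ldots,t_\tau)$, so $\mathfrak K^{k+1}\subset I_\pi$. The completion of
$\Lambda/\mathfrak K$ at $\mu'$ is reduced. By Lemma~\ref{loc}(3) and (4), every
$t_b$ therefore lies in $\mathfrak K_{\mu'}$. Hence any product of $k+1$ of them
lies in $S_{\mu'}(I_\pi)$, and $k'\leq k$.

At each point of $\operatorname{Spec}B_\pi$, at most $k$ clusters are split. So
$V(I_\pi)$ lies in the closed set of configurations that arise, by merging
atoms, from types $(i+e,j+e')$ with $e+e'\leq k$. An atom of basic weight other
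than a cluster cannot result from merging two or more atoms of basic weight.
Therefore every $(i'',j'',0)\in\Phi(I_\pi)$ satisfies
\[
 i''\leq i+k,\qquad j''\leq j+k,\qquad i''+j''\leq i+j+k.
\]
By Lemma~\ref{moves}, this applies to $(i'+k',j',0)$ if $u\geq2$, and to
$(i',j'+k',0)$ if $v\geq2$. Together with $k'\leq k$, these inequalities give
$\pi'\leq\pi$ in all cases.
\end{proof}

Every lower set is a union of principal ones. Combining \eqref{lattice} and
\eqref{mono} with the last two lemmas, we obtain our main result.

\begin{Theorem}\label{main}
Let $\alpha=-u/v$ with $u,v\in\N$ coprime, and let $p_0$ be resonant. Then
$I\mapsto\Phi(I)$ is an inclusion-reversing bijection from the non-zero
invariant ideals of $\Lambda$ onto the lower sets of the poset \eqref{poset}. It
takes sums to intersections and intersections to unions. In particular,
$\Lambda$ is an $\A$-module of length $|\cP|+1$.
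\end{Theorem}

\begin{Remark}
For $u,v\geq2$ and $s=0,1,2$ there are $1$, $4$ and $21$ non-trivial invariant
ideals, respectively. For $\alpha=-1$ they form a chain with
$\lfloor p_0/2\rfloor+1$ elements. Since the $K_{n,m}$ are radical, the sets
$\Phi(K_{n,m})$ contain only triples with $k=0$. So for $s\geq2$ there are
invariant ideals that cannot be obtained from the $K_{n,m}$ by sums and
intersections.
\end{Remark}

\section{The Laguerre case}

\subsection{Invariant ideals}

Let $a\in\C$, and put $\cF=D^1+(a+1)E^0$. Following \cite{DH}, we consider
ideals stable under all the Laguerre eigenoperators
$\cL_f^L=\cL_f-[\cF,\cL_f]+\cdots$, and call them \emph{$L$-invariant}. These
operators include $\cL^L$, and $[\cL^L,p_1]$ differs from $2E^1$ by a
multiplication operator. So an $L$-invariant ideal is graded. Taking homogeneous
components, we see that an ideal is $L$-invariant if and only if it is stable
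under $\cF$ and the content operators.

\begin{Theorem}\label{laguerre}
Let $\alpha\neq0$ and $p_0'=p_0-1+\alpha(a+1)$.
\begin{enumerate}\itemsep=0pt
\item If $p_0'$ is not resonant, the $L$-invariant ideals are those given by
Theorems~\ref{generic} and~\ref{main} for $(\alpha,p_0)$. If $p_0$ is not
resonant, they are those for $(\alpha,p_0')$.
\item If $\alpha\notin\Q_{<0}$ and both $p_0$ and $p_0'$ are resonant, the
non-trivial $L$-invariant ideals are the non-empty finite sums of ideals
$I_{n,m}$, $I_{n',m'}$ and $I_{n,m}\cap I_{n',m'}$, where $p_0=n-\alpha m$ and
$p_0'=n'-\alpha m'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\delta X=[X,Z_1]$. By \eqref{lower} and specialisation, we have for all
$\alpha\neq0$
\[
 E^0=(\delta+p_0)\partial,\qquad
 \alpha\cF=(\delta+p_0')(\delta+p_0)\partial,\qquad
 \prod_{ij\leq d}\big(\delta-c(i,j)\big)\,\partial\big|_{\Lambda^d}=0.
\]
In particular, $\cF$ is symmetric in $p_0$ and $p_0'$. As $\cF\in\A$, an ideal
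that is invariant for either parameter is $L$-invariant.

Suppose that $p_0'$ is not resonant. Then $z+p_0'$ is coprime to
$\prod(z-c(i,j))$. So on each $\Lambda^d$ the operator $E^0$ is a polynomial in
$\delta$ applied to $\cF$. An $L$-invariant ideal is thus stable under $E^0$ and
$D^2$, and hence under $D$. By symmetry, this proves (1).

For (2), argue as in Theorem~\ref{generic}. Each removable box of a minimal
label is resonant for $p_0$ or for $p_0'$, and there is at most one of each
kind. So a minimal label is a rectangle with a resonant corner, or a union of
two such rectangles, one of each kind. There are finitely many minimal labels,
because a product of two chains $\N_0$ has no infinite antichain.
\end{proof}

\begin{Remark}\label{open}
In the remaining case, the $L$-invariant ideals are not always generated by the
invariant ideals for $p_0$ and $p_0'$. Take $\alpha=-1$, $p_0=1$ and $a=-2$, so
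that $p_0'=1$. In one variable $\cF=x\,d^2/dx^2-d/dx$ kills $x^2$. Hence
$\cF\Lambda^2=0$, and $\bigoplus_{d\geq2}\Lambda^d$ is $L$-invariant. However,
Theorem~\ref{main} gives only the non-trivial ideal $K_{1,0}$. For a related
conjecture in finitely many variables, see Griffeth \cite[Conjecture 4.9]{Gr}.
\end{Remark}

\subsection{The limit from Laguerre to Hermite symmetric functions}

Let $\alpha\notin\Q_{<0}$ and $\nu\neq0$, and let $P_\lambda$ be the monic Jack
function. We recall from \cite{DH} that
\[
 L_\lambda=e^{-\cF/\nu}P_\lambda,\qquad H_\lambda=e^{-D/(4\nu^2)}P_\lambda.
\]
Let $t_\gamma=e^{\gamma E^0}$ be the translation and $\sigma_\gamma$ the scaling
$p_r\mapsto\gamma^rp_r$.

\begin{Proposition}\label{limit}
For every partition $\lambda$,
\[
 \lim_{a\to\infty}(2a)^{-|\lambda|/2}\,
 \sigma_{\sqrt{2a}}\,t_{a/\nu}L_\lambda=H_\lambda.
\]
\end{Proposition}

\begin{proof}
Put $X=aE^0/(\nu\sqrt{2a})$ and $Y=(D^1+E^0)/(\nu\sqrt{2a})$. By homogeneity,
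the expression under the limit is $U(1)P_\lambda$, where
$U(z)=e^{zX}e^{-z(X+Y)}$. Now $[X,Y]=D/(2\nu^2)$ commutes with $X$, so
\[
 U'(z)=-e^{zX}Ye^{-zX}U(z)=-\Big(Y+\frac{zD}{2\nu^2}\Big)U(z),\qquad U(0)=1.
\]
On the finite-dimensional space of elements of degree at most $|\lambda|$, we
have $Y\to0$. Hence $U(1)\to e^{-D/(4\nu^2)}$.
\end{proof}

\appendix

\section{The algebra generated by the CMS operator}\label{appA}

Here $\kappa$ and $p_0$ are indeterminates, and
$\mathbf k=\C[\kappa^{\pm1},p_0]$. An element of $\A$ is determined by its
restrictions to symmetric polynomials in $n$ variables, with $p_0=n$, for all
large $n$. Let $s_{ij}$ be the transpositions, with $s_{ii}=1$. The Dunkl
operators
\[
 y_i=\frac{\partial}{\partial x_i}
 +\kappa\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j}
\]
commute with each other and satisfy
\begin{equation}\label{dunkl}
 [y_i,x_j]=\delta_{ij}+\kappa\delta_{ij}\sum_ks_{ik}-\kappa s_{ij}.
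\end{equation}
The operator $D$ restricts to $\sum y_i^2$, and $[\sum y_j^2,x_i]=2y_i$. Hence a
suitable multiple $T_{ab}$ of $(\operatorname{ad}D)^bp_{a+b}$ restricts to
$\sum_i\operatorname{sym}(x_i^ay_i^b)$, where $\operatorname{sym}$ denotes the
average over all orderings. In particular $T_{00}=p_0$, $T_{10}=p_1$ and
$T_{01}=E^0$. Let $\A_d$ be the $\mathbf k$-span of the products of the
$T_{ab}$ of total degree at most $d$, where $\deg T_{ab}=a+b$.

An \emph{admissible sum} of length $d$ is an operator
$\sum_{i_1,\ldots,i_m=1}^nW$ on symmetric polynomials, where $W$ is a fixed word
of length $d$ in the letters $x_{i_1},y_{i_1},\ldots,x_{i_m},y_{i_m}$.

\begin{Lemma}\label{pbw}
Each admissible sum of length $d$ is, for all $n$, the restriction of one
element of $\A_d$. Moreover, $[\A_d,\A_e]\subset\A_{d+e-2}$. The associated
graded algebra is the polynomial algebra $\cO=\mathbf k[p_{ab}:a+b\geq1]$, with
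Poisson bracket $\{p(f),p(g)\}=p(\{f,g\})$. Here $p(x^ay^b)=p_{ab}$,
$p(1)=p_0$ and $\{f,g\}=f_yg_x-f_xg_y$.
\end{Lemma}

\begin{proof}
Interchange two adjacent letters using \eqref{dunkl}. Move any resulting
transposition to the right by means of
\[
 s_{ij}x_k=\big(x_k+\delta_{ki}(x_j-x_i)+\delta_{kj}(x_i-x_j)\big)s_{ij}
\]
and the same formula for $y_k$. There it acts as the identity, and the Kronecker
symbols merge summation indices. So the interchange alters the sum by a
combination of admissible sums of length $d-2$, with coefficients independent of
$n$. Grouping the letters by their index and using induction on $d$, we obtain
the first two claims.

In $n$ variables, give $x_i$ and $\partial/\partial x_i$ degree one. Then
$T_{ab}$ restricts to a differential operator with leading symbol
$\sum_ix_i^ay_i^b$, and commutators induce the standard Poisson bracket. Any
finitely many of these symbols with $a+b\geq1$ are algebraically independent for
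large $n$. This gives the description of the associated graded algebra.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{content}]
We derive a generating function of a known type; compare \cite{NS}. The
Cherednik operators $\xi_i=x_iy_i+\kappa\sum_{j>i}s_{ij}$ commute. A symmetric
polynomial in them acts on $J_\lambda$ by its value at the numbers
$\ell_i=\lambda_i+\kappa(n-i)$; see, e.g., \cite[Section 4]{SV05}.

Put $s_j=s_{j,j+1}$ and $Y_j=(z-\xi_j)^{-1}$. The relation
$\xi_js_j=s_j\xi_{j+1}+\kappa$ gives $s_jY_{j+1}=Y_js_j-\kappa Y_jY_{j+1}$, and
$s_j$ commutes with $Y_i$ for $i>j+1$. By downward induction on $j$, we have on
symmetric polynomials
\[
 (z-x_jy_j)^{-1}=s_j\cdots s_{n-1}Y_n=Y_j\prod_{i>j}(1-\kappa Y_i).
\]
Summing over $j$ gives
\[
 1-\kappa\sum_j(z-x_jy_j)^{-1}=\prod_i\frac{z-\xi_i-\kappa}{z-\xi_i}.
\]
The coefficients on the left are admissible sums. Taking logarithms and using
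that $\kappa$ is invertible, we find elements of $\A$ with eigenvalues
$\sum_i\ell_i^m$. Finally, with $B_m(x)$ the Bernoulli polynomials,
\[
 (m+1)\kappa^m\sum_{\square\in\lambda}(c(\square)+n-1)^m
 =\sum_{i=1}^n\big(B_{m+1}(\ell_i)-B_{m+1}(\kappa(n-i))\big).
\]
The sum of the subtracted terms is a polynomial in $\kappa$ and $n$. Hence
$Z_m\in\A$, by induction on $m$.
\end{proof}

\section{Proof of Proposition \ref{findim}}\label{appB}

We keep the notation of Appendix~\ref{appA}, but adjoin $p_0^{-1}$ to
$\mathbf k$. Put
\[
 \bar p(f)=p\big(f(x-p_{10}/p_0,\,y-p_{01}/p_0)\big),
\]
so that $\bar p(x)=\bar p(y)=0$. The Poisson centraliser $\bar\cO$ of $p_{10}$
and $p_{01}$ is the polynomial algebra in the $\bar p(x^ay^b)$ with $a+b\geq2$.
For $f,g$ with no terms of degree less than two, the chain rule gives
\begin{equation}\label{dirac}
 \{\bar p(g),\bar p(f)\}=\bar p(\{g,f\})
 -p_0^{-1}\big(\bar p(g_y)\bar p(f_x)-\bar p(g_x)\bar p(f_y)\big).
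\end{equation}

The associated graded algebra of $\bar\A$ is $\bar\cO$. Indeed, take any lift of
a homogeneous element of $\bar\cO$ and apply successively the maps
\[
 X\mapsto\sum_j\frac{1}{j!}\Big({-}\frac{p_1}{p_0}\Big)^j
 (\operatorname{ad}E^0)^jX,\qquad
 X\mapsto\sum_j\frac{1}{j!}\Big(\frac{E^0}{p_0}\Big)^j
 (\operatorname{ad}p_1)^jX.
\]
The sums are finite by Lemma~\ref{pbw}. The result lies in $\bar\A$ and has the
same symbol.

\begin{Lemma}\label{trace}
We have $\bar\A=\mathbf k+[\bar\A,\bar\A]$.
\end{Lemma}

\begin{proof}
By induction on the degree, it suffices to show that each component $\bar\cO_d$,
$d>0$, is spanned by Poisson brackets. It is a finitely generated
$\mathbf k$-module, so we may check this after giving $\kappa$ and $p_0$
arbitrary non-zero complex values.

Suppose that $T\neq0$ is a linear functional on $\bar\cO$, concentrated in
degree $d$, that kills all brackets. For $f=\sum_{a+b\geq2}f_{ab}x^ay^b$, put
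$\Psi(f)=T(e^{\bar p(f)})$. This is a non-constant polynomial in the $f_{ab}$.
By \eqref{dirac} with $g$ quadratic, it is $SL_2$-invariant. Let $m\geq2$ be the
largest value of $a+b$ among the variables that occur in $\Psi$.

Take $g=x^{m+1}$ in the identity $T(\{\bar p(g),e^{\bar p(f)}\})=0$. All terms
of $\{g,f\}$ have degree greater than $m$, so the first term of \eqref{dirac}
contributes nothing. What remains is
\[
 \sum_{a+b\geq2}(b+1)f_{a,b+1}\frac{\partial}{\partial f_{ab}}
 \Big(\frac{\partial\Psi}{\partial f_{m0}}\Big)=0.
\]
Considering a variable of $\partial\Psi/\partial f_{m0}$ with maximal $b$, we
see that this derivative must be constant. By $SL_2$-invariance, the derivative
of $\Psi$ along every binary form of degree $m$ is constant. These constants
form an $SL_2$-invariant functional on a non-trivial irreducible representation,
so they vanish. This contradicts the choice of $m$.
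\end{proof}

\begin{proof}[Proof of Proposition~\ref{findim}]
Put $\rho=-\kappa w$ and $\chi(z)=\operatorname{tr}_M(e^{zh})/\dim M$. By
Lemma~\ref{trace}, the Taylor coefficients of $\chi$ are the values of universal
Laurent polynomials in $w$ and $\rho$, which do not depend on $M$.

We determine them from known modules. Let $n\geq2$ and $\rho\geq1$ be coprime
integers, and let $\kappa=-\rho/n$. By \cite[Section 1.5]{BEG}, the spherical
rational Cherednik algebra of type $A_{n-1}$ has a finite-dimensional module,
which is a graded quotient of the translation-invariant symmetric polynomials
and has Hilbert series
\begin{equation}\label{catalan}
 \prod_{j=2}^n\frac{1-e^{(\rho+j-1)z}}{1-e^{jz}}
\end{equation}
in the variable $e^z$. The algebra $\bar\A$ acts on this module with $p_0=n$,
and $h$ acts as the degree. Use the expansion
\[
 \log\frac{e^z-1}{z}=\frac z2+\sum_{k\geq1}\frac{B_{2k}z^{2k}}{2k\,(2k)!}
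\]
and sum the powers with Bernoulli polynomials. For $w=n$ this gives
\begin{equation}\label{cumul}
\begin{aligned}
 \log\chi(z)={}&\frac{(w-1)(\rho-1)z}{2}\\
 &+\sum_{k\geq1}\frac{B_{2k}z^{2k}}{2k\,(2k)!}
 \Big(1+\frac{B_{2k+1}(w+\rho)-B_{2k+1}(w+1)-B_{2k+1}(\rho+1)}{2k+1}\Big).
\end{aligned}
\end{equation}
Coprime pairs are Zariski dense in the plane, so \eqref{cumul} holds for every
$M$.

In our situation $w=N/v$ and $\rho=N/u$ for some $N\in\N$. Since $\chi$ is
entire and $\chi(0)=1$, the series \eqref{cumul} has a positive radius of
convergence. As $k\to\infty$ with $x$ fixed,
\[
 |B_{2k}|\sim\frac{2\,(2k)!}{(2\pi)^{2k}},\qquad
 B_{2k+1}(x)=(-1)^{k+1}\frac{2\,(2k+1)!}{(2\pi)^{2k+1}}
 \big(\sin2\pi x+o(1)\big).
\]
Convergence therefore requires
\[
 0=\sin2\pi(w+\rho)-\sin2\pi w-\sin2\pi\rho
 =-4\sin\pi w\,\sin\pi\rho\,\sin\pi(w+\rho).
\]
If $w+\rho=N(u+v)/(uv)$ is an integer, then $uv$ divides $N$. So in every case
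$w$ or $\rho$ is an integer. As \eqref{cumul} is symmetric in $w$ and $\rho$, we
may suppose for the computation of $\chi$ that $w=n\in\N$. Then $\chi$ is a
non-zero constant multiple of \eqref{catalan}. It has a non-zero limit as
$z\to-\infty$, so $0$ is an eigenvalue of $h$.

Suppose that $n\geq2$. Regularity of \eqref{catalan} at $z=2\pi\mathrm{i}/n$
forces $\rho\in\N$. If $e=\gcd(n,\rho)>1$, then at $z=2\pi\mathrm{i}/e$ the
denominator vanishes to order $n/e$ and the numerator only to order $n/e-1$.
Hence $e=1$. We conclude that $w=1$, or $\rho=1$, or $w$ and $\rho$ are coprime
integers. Since $w/\rho=u/v$, these cases give $w=1$, $w=u/v$ and $w=u$,
respectively.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BEG} Berest Yu., Etingof P., Ginzburg V., Finite-dimensional
representations of rational Cherednik algebras, \emph{Int. Math. Res. Not.}
\textbf{2003} (2003), 1053--1088, arXiv:math/0208138.

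\bibitem{BE} Bezrukavnikov R., Etingof P., Parabolic induction and restriction
functors for rational Cherednik algebras, \emph{Selecta Math. (N.S.)}
\textbf{14} (2009), 397--425.

\bibitem{DH} Desrosiers P., Halln\"as M., Hermite and Laguerre symmetric
functions associated with operators of Calogero--Moser--Sutherland type,
\emph{SIGMA} \textbf{8} (2012), 049, arXiv:1103.4593.

\bibitem{En} Enomoto N., Composition factors of polynomial representation of
DAHA and crystallized decomposition numbers, arXiv:math/0604368.

\bibitem{EA} Entova Aizenbud I., On representations of rational Cherednik
algebras of complex rank, arXiv:1301.0120.

\bibitem{EKR} Etingof P., Kalinov D., Rains E., New realizations of deformed
double current algebras and Deligne categories, arXiv:2005.13604.

\bibitem{ESch} Etingof P., Schedler T., Poisson traces for symmetric powers of
symplectic varieties, \emph{Int. Math. Res. Not.} \textbf{2014} (2014).

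\bibitem{ES} Etingof P., Stoica E., Unitary representations of rational
Cherednik algebras (with an appendix by S.~Griffeth), arXiv:0901.4595.

\bibitem{FJMM} Feigin B., Jimbo M., Miwa T., Mukhin E., A differential ideal of
symmetric polynomials spanned by Jack polynomials at $\beta=-(r-1)/(k+1)$,
arXiv:math/0112127.

\bibitem{Gr} Griffeth S., Subspace arrangements and Cherednik algebras,
arXiv:1905.08713.

\bibitem{Mac} Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NS} Nazarov M., Sklyanin E., Integrable hierarchy of the quantum
Benjamin--Ono equation, \emph{SIGMA} \textbf{9} (2013), 078.

\bibitem{PS} Petukhov A.V., Sierra S.J., The Poisson spectrum of the symmetric
algebra of the Virasoro algebra, \emph{Compos. Math.} \textbf{159} (2023).

\bibitem{SV05} Sergeev A.N., Veselov A.P., Generalised discriminants, deformed
Calogero--Moser--Sutherland operators and super-Jack polynomials,
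\emph{Adv. Math.} \textbf{192} (2005), 341--375.

\bibitem{SV09} Sergeev A.N., Veselov A.P., $BC_\infty$ Calogero--Moser operator
and super Jacobi polynomials, \emph{Adv. Math.} \textbf{222} (2009),
1687--1726, arXiv:0807.3858.

\bibitem{St} Stanley R.P., Some combinatorial properties of Jack symmetric
functions, \emph{Adv. Math.} \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
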